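\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\lb}{\lambda}
\newcommand{\Lb}{\Lambda}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\title{Steady distributions of the incremental model\\ with a general growth rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a population of cells structured by size and size increment, with a general growth rate $g$ and a self-similar fragmentation kernel. When $g(x)/x$ has a limit at infinity, finite or not, we give an explicit necessary and sufficient condition for the existence of a steady distribution. If the mean increment is finite, we prove for every $g$ that the least eigenvalue exists and has a unique steady distribution. For $g(x)=x$ the same holds for every division rate. An example shows that uniqueness can fail in general. Finally, we determine when the solutions of the Cauchy problem converge and when they oscillate.
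\end{abstract}

\noindent{\bf AMS Class. No.} Primary: 35Q92, 45C05, 92D25; Secondary: 35B40, 60J05

\section*{Introduction}

In the incremental, or adder, model \cite{TA}, the division of a cell is triggered by the size $a$ that it has gained since birth. Let $x$ be the size, $g(x)$ the growth rate, $B(a)$ the division rate per unit of added size, and $\mu(\mathrm dz)$ the mean number of daughters of relative size $z$. The density of cells obeys
\begin{equation}\label{evol}
\left\{\begin{aligned}
&\partial_tn+\partial_a(gn)+\partial_x(gn)+Bgn=0,\qquad x>a>0,\\
&g(x)n(t,0,x)=\int_0^1g(x/z)\int_0^{x/z}B(a)n(t,a,x/z)\dd a\,\frac{\mu(\mathrm dz)}z .
\end{aligned}\right.
\end{equation}

Steady distributions of such models were studied on bounded domains in \cite{HWG}; see \cite{MD,Webb,Doumic} for related age--size equations. Gabriel and Martin \cite{GM} proved existence and uniqueness on the whole domain for $g(x)=x$. They assume that $\mu$ has compact support in $(0,1)$, that $\supp B$ is a half-line, and that the increment at division has a polynomially decaying tail. They raise the questions of general growth rates, general kernels and long time behaviour. Madrid \cite{Madrid} constructed eigenelements for a class of $C^1$ growth fields and of kernels with a density. He obtained exponential convergence under a Lyapunov condition, which he verified for linear growth with $B$ bounded between two positive constants. Pich\'or and Rudnicki \cite{PR} proved asynchronous exponential growth for equal mitosis with birth sizes in a compact interval. Here we look for the exact conditions under which a steady distribution exists.

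Our standing assumptions are the following.
\begin{itemize}
\item $\mu$ is a finite positive measure on $(0,1)$ with $\int z\,\mu(\mathrm dz)=1$. We write $m_p=\int z^p\mu(\mathrm dz)$ and $m=m_0$, so that $m_p>1$ for $0\le p<1$.
\item $B\ge0$ is locally integrable on $[0,\infty)$ and $\int_0^\infty B=\infty$. We set $\Psi(a)=e^{-\int_0^aB}$ and $\Phi=B\Psi$.
\item $g:(0,\infty)\to(0,\infty)$ is Borel and $1/g$ is locally integrable. We set $G(x)=\int_1^x\mathrm dy/g(y)$.
\end{itemize}
The eigenproblem asks for $\lb\in\R$ and $N$ such that
\begin{equation}\label{P}
\left\{\begin{aligned}
&\partial_a(gN)+\partial_x(gN)+(\lb+gB)N=0,\qquad x>a>0,\\
&g(x)N(0,x)=\int_0^1g(x/z)\int_0^{x/z}B(a)N(a,x/z)\dd a\,\frac{\mu(\mathrm dz)}z,\\
&N\ge0,\qquad \iint N\dd a\dd x=1 .
\end{aligned}\right.
\end{equation}
The first line is understood along characteristics: for almost every $s>0$, the function $a\mapsto(gN)(a,a+s)$ is locally absolutely continuous on $[0,\infty)$ and solves the corresponding differential equation. We call $\lb$ an \emph{eigenvalue} if \eqref{P} has a solution.

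Let $A$ be a random variable with density $\Phi$, so that $\E A=\int_0^\infty\Psi$. For a cell born with size $s$ we write throughout
\[X=s+A,\qquad T=G(X)-G(s),\qquad w_\lb=e^{-\lb T}\]
for its size at division, its lifetime and the associated discount factor. The next generation operator is
\[K_\lb u(s)=\E[w_\lb\,\tilde u(X)],\qquad \tilde u(x)=\int u(zx)\,\mu(\mathrm dz).\]
It acts on measures by $(\nu K_\lb)(u)=\nu(K_\lb u)$, where $\nu(u)=\int u\dd\nu$. A \emph{supersolution} for $\lb$ is a nonzero finite positive measure $\nu$ on $(0,\infty)$ with $\nu K_\lb\le\nu$. The Malthus parameter is
\[\Lb=\inf\{\lb>0:\ \text{there is a supersolution for }\lb\}\qquad(\inf\emptyset=\infty).\]

\begin{theorem}\label{thm1}
Assume that $g(x)/x$ has a limit in $[0,\infty]$ as $x\to\infty$. Then \eqref{P} has a solution if and only if
\begin{equation}\label{C}
\int_1^\infty\Psi(a)e^{-\lb G(a)}\dd a<\infty\qquad\text{for some }\lb>0 .
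\end{equation}
In that case $\Lb$ is the least eigenvalue. If in addition $g(x)\to\infty$, the set of eigenvalues is $[\Lb,\infty)$.
\end{theorem}

Condition \eqref{C} always holds when the limit is finite. Our uniqueness result needs no regularity of $g$. It involves the threshold
\[\lb_\infty=\inf\Big\{\lb>0:\ \sup_{s>0}\frac{\Delta_\lb(s)}{(1+s)^p}<\infty\text{ for some }p<1\Big\},\qquad \Delta_\lb(s)=\E(w_\lb X-s)_+ .\]

\begin{theorem}\label{thm2}
Assume that $\lb_\infty<\Lb$. This is the case under each of the following conditions:
\begin{enumerate}
\item[(a)] $\int_0^\infty\Psi<\infty$, with $g$ arbitrary;
\item[(b)] $g(x)=o(x)$ at infinity, with $B$ arbitrary;
\item[(c)] $g(x)\ge\gamma x$ for all $x$, $g(x)\le\Gamma x$ for large $x$, and $\Psi(a)=O(a^{-k})$, where $\gamma>0$ and $k>1-\gamma/\Gamma$.
\end{enumerate}
Then $\Lb$ is the least eigenvalue, and \eqref{P} has exactly one solution $N$ for $\lb=\Lb$. The pair $(\Lb,N)$ is the only solution of \eqref{P} which receives no mass from infinity, in the sense that
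\begin{equation}\label{noflux}
\lim_{\rho\to\infty}\rho\int_\rho^\infty g(s)N(0,s)\dd s=0 .
\end{equation}
There is also a positive solution $\phi$ of the dual problem
\begin{equation}\label{dual}
g(\partial_a+\partial_x)\phi+gB\Big(\int\phi(0,zx)\,\mu(\mathrm dz)-\phi\Big)=\Lb\phi,\qquad\iint N\phi=1 .
\end{equation}
\end{theorem}

The setting of \cite{GM} falls under (c) with $\gamma=\Gamma=1$. For this growth rate, all the additional hypotheses can be removed.

\begin{theorem}\label{thm3}
Let $g(x)=x$. Then $\Lb=1$, and \eqref{P} has exactly one solution for $\lb=1$. It has the form $N(a,x)=x^{-2}\Psi(a)f(x-a)$, and
\begin{equation}\label{logm}
f\in L^1(0,\infty)\iff\iint xN<\infty\iff\int_1^\infty\Psi(a)\frac{\mathrm da}a<\infty .
\end{equation}
\end{theorem}

These results settle the case of power laws $g(x)=x^\alpha$, $\alpha\in\R$. A steady distribution exists if and only if $\alpha\le1$ or $\int_0^\infty\Psi<\infty$, and it is then unique for the least eigenvalue. In particular, a finite mean increment is exactly the condition on $B$ that gives existence for all growth rates. We also show that neither the existence of the limit in Theorem~\ref{thm1} nor the inequality $\lb_\infty<\Lb$ in Theorem~\ref{thm2} can be dropped.

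Several ideas below come from earlier work. The reduction to the birth size is that of \cite{HWG,GM}. Determining the eigenvalue by setting a spectral radius equal to one is classical \cite{MD,Doumic,Madrid}. Return times were used for the size-structured equation in \cite{BW,Bertoin}, and invariant measures of transient chains were obtained from sources sent to infinity in \cite{Harris}. For $g(x)=x$, the function $f$ is invariant for a random affine recursion. The logarithmic criterion for a finite invariant measure is well known in that setting \cite{Vervaat,GoldieMaller}, as is uniqueness when the recursion is recurrent \cite{PW}. Theorem~\ref{thm3} also covers transient recursions, which occur for very heavy tails \cite{ABI}.

Section~\ref{s1} reduces \eqref{P} to a fixed point problem in one variable. Section~\ref{s2} contains the proofs of the three theorems and the two counterexamples. Section~\ref{s3} describes the long time behaviour of \eqref{evol}, and Section~\ref{s4} lists some remaining questions.

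\section{Reduction to an integral equation}\label{s1}

We identify nonnegative functions with the measures of which they are the densities. Extending $\Phi$ by zero, we have
\[K_\lb u(s)=\int k_\lb(s,x)\tilde u(x)\dd x,\qquad k_\lb(s,x)=\Phi(x-s)e^{-\lb(G(x)-G(s))}.\]
The operator $K_\lb$ decreases with $\lb$, and $\nu K_\lb$ is always absolutely continuous. For $\lb>0$ we also allow $s=0$, with $G(0)=G(0^+)\ge-\infty$. By continuity of translations and dominated convergence, $s\mapsto k_\lb(s,\cdot)$ is continuous from $[0,\infty)$ to $L^1(\mathrm dx)$. Hence $K_\lb$ maps bounded Borel functions to bounded continuous functions on $[0,\infty)$.

\begin{lem}\label{red}
The pair $(\lb,N)$ solves \eqref{P} if and only if $\lb>0$ and
\begin{equation}\label{form}
N(a,a+s)=F(s)\,\frac{\Psi(a)e^{-\lb(G(s+a)-G(s))}}{g(s+a)},
\end{equation}
where $F\ge0$ is integrable, $F=FK_\lb$ and $F(1)=\lb m/(m-1)$.
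\end{lem}

\begin{proof}
The transport equation is equivalent to \eqref{form} with $F(s)=g(s)N(0,s)$, and the boundary condition then reads $F=FK_\lb$. For $\lb>0$, an integration by parts in $a$ gives
\begin{equation}\label{mass}\lb\iint N=F(\E[1-w_\lb]).\end{equation}
If $F=FK_\lb$ is integrable, then $F(1)=mF(\E w_\lb)$, so the right-hand side equals $(1-1/m)F(1)$. It remains to show that every solution has $\lb>0$ and $F(1)<\infty$.

With $\lb'=\max(\lb,1)$ we have $F(\E[1-w_{\lb'}])\le\lb'$. The function $\E[1-w_{\lb'}]$ is continuous and positive on $[0,\infty)$, so $F((0,\rho])<\infty$ for all $\rho$. Fix $\kappa\in(1,m)$. For large $\rho$ and all $s\le\rho$,
\[K_\lb\one_{(0,\rho]}(s)\ge\E\big[w_\lb\,\mu\big((0,\tfrac\rho{\rho+A}]\big)\big]\ge\kappa-m\E(1-w_\lb)_+ .\]
Integrating against $F$ over $(0,\rho]$ gives $(\kappa-1)F((0,\rho])\le m\max(\lb,0)$. Since $F\ne0$, both claims follow.
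\end{proof}

Let $\psi_\rho(x)=\min(x,\rho)$. Since $\psi_\rho(zx)\ge z\psi_\rho(x)$ and $c_0:=\int\min(2z,1)\mu(\mathrm dz)-1>0$, we have
\begin{equation}\label{conc}\tilde\psi_\rho-\psi_\rho\ge c_0\rho\,\one_{[2\rho,\infty)} .\end{equation}

\begin{lem}\label{bal}
Let $(\lb,N)$ solve \eqref{P}, and let $D(x)=\int F(s)k_\lb(s,x)\dd s$. Then
\[\lb\iint\psi_\rho(x)N=\iint_{x<\rho}gN+D(\tilde\psi_\rho-\psi_\rho).\]
\end{lem}

\begin{proof}
Integrate the derivative of $a\mapsto F(s)\Psi(a)e^{-\lb(G(s+a)-G(s))}\psi_\rho(s+a)$ over $a,s>0$. This gives $D(\psi_\rho)-F(\psi_\rho)=\iint(g\psi_\rho'-\lb\psi_\rho)N$. The fixed point equation gives $F(\psi_\rho)=D(\tilde\psi_\rho)$.
\end{proof}

We call a subset of $(0,\infty)$ \emph{stable} if it is mapped into itself by all the contractions $s\mapsto z(s+a)$ with $a\in\supp\Phi$ and $z\in\supp\mu\cap(0,1)$. Fix one such contraction with $a>0$, and let $s_*$ be its fixed point. A nonempty stable set which is closed in $(0,\infty)$ contains $s_*$. It is also unbounded, because $\supp\Phi$ is.

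\begin{lem}\label{super}
The support of a supersolution is stable, so it is unbounded and contains $s_*$. Moreover $\Lb>0$ and $\Lb\ge\inf_xg(x)/x$.
\end{lem}

\begin{proof}
Let $s\in\supp\nu$, and let $O$ be a neighbourhood of the image of $s$ under one of the contractions. Then $K_\lb\one_O>0$ near $s$, so $\nu(O)\ge\nu(K_\lb\one_O)>0$. This proves the first claim.

Let $u(s)=s^q\one_{[\varepsilon,L]}(s)$ with $0\le q<1$ and $\varepsilon<s_*<L$. For $s\in[\varepsilon,L]$,
\[K_\lb u(s)\ge u(s)\,\E\big[w_\lb(X/s)^qJ\big],\qquad J=\int z^q\one_{\{\varepsilon/A\le z\le L/(L+A)\}}\mu(\mathrm dz).\]
We can choose $\varepsilon$ and $L$ so that $\E J>1$. For $q=0$, the bound $T\le G(L+A)-G(\varepsilon)$ shows that $K_\lb u\ge\kappa u$ with $\kappa>1$ when $\lb$ is small. If $0<\lb<\gamma:=\inf g(x)/x$, the same holds with $q=\lb/\gamma$, since $w_\lb\ge(s/X)^q$. In both cases a supersolution would satisfy $\nu(u)\ge\kappa\nu(u)>0$, which is impossible.
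\end{proof}

By Lemma~\ref{red}, every eigenvalue is at least $\Lb$.

\section{The fixed point problem}\label{s2}

\subsection{The return operator}

For $p\in(0,1)$ let $V(s)=\max(s-s^p,1)$. This function is comparable to $1+s$, and $\tilde V(x)\le m+x$.

\begin{lem}\label{lyap}
If $\Delta_\lb(s)=o(s^p)$ at infinity, there are $c,R>0$ such that $K_\lb V(s)\le V(s)-cs^p$ for $s>R$.
\end{lem}

\begin{proof}
From $V(s)\le s-s^p+2$ we get $\tilde V(x)\le x-m_px^p+2m$. We split the discount factor by $w_\lb\le s/X+(w_\lb X-s)_+/X$. For $s\ge1$ this gives
\[K_\lb V(s)\le s-m_ps^p\,\E\big[(s/X)^{1-p}\big]+2m+(m+1)\Delta_\lb(s)=s-(m_p+o(1))s^p,\]
and $m_p>1$.
\end{proof}

In the rest of this subsection $\lb_\infty<\infty$, and $\lb_1>\lb_\infty$ is fixed. Choose $p<1$ with $\Delta_{\lb_1}=o(s^p)$. Choose $R>\max(1,s_*)$ as in Lemma~\ref{lyap} for $\lb_1$; it then works for all $\lb\ge\lb_1$. Put $\Omega=[0,R]$ and $\chi=\one_{(R,\infty)}$. For a bounded Borel function $u$ on $\Omega$, extended by zero, define
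\[E_\lb u=\sum_{n\ge0}(\chi K_\lb)^nu,\qquad H_\lb u=(K_\lb E_\lb u)|_\Omega .\]
Thus $H_\lb$ counts the discounted descendants at their first return to $\Omega$. Since $\one_\Omega+\chi K_\lb V\le V$, we have $|E_\lb u|\le\|u\|_\infty V$.

\begin{lem}\label{ret}
For $\lb\ge\lb_1$, the map $s\mapsto k_\lb(s,\cdot)$ is continuous from $[0,\infty)$ to $L^1((1+x)\mathrm dx)$. The operator $H_\lb$ is compact on $C(\Omega)$. Its spectral radius $r(\lb)$ is continuous on $[\lb_1,\infty)$ and tends to $0$ at infinity.
\end{lem}

\begin{proof}
For the first claim we need $\E[w_\lb X;X>L]\to0$ as $L\to\infty$, uniformly for $s$ in a bounded interval $[0,S]$. If $G(\infty)=\infty$, take $\lb'\in(\lb_\infty,\lb_1)$ and use the bound $e^{-(\lb-\lb')(G(L)-G(S))}(s+\Delta_{\lb'}(s))$. If $G(\infty)<\infty$, then $\Delta_\lb(1)<\infty$ forces $\E A<\infty$, and dominated convergence applies.

It follows that $K_\lb$ maps $\{|u|\le V\}$ to a bounded equicontinuous family on $\Omega$, so $H_\lb$ is compact. By dominated convergence, $H_\lb1(s)$ is continuous in $\lb$ and decreases to $0$. For $\lb\le\lb'$ the operator $H_\lb-H_{\lb'}$ is positive, so its norm is $\|H_\lb1-H_{\lb'}1\|_\infty$. Dini's theorem now shows that $H_\lb$ is norm continuous and tends to $0$. Finally, the spectral radius is norm continuous on the set of compact operators \cite{Newburgh}.
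\end{proof}

\begin{lem}\label{exc}
Let $\lb\ge\lb_1$, and let $\pi$ be a finite positive measure on $(0,R]$ with $\pi H_\lb\le\pi$. Then $F=\sum_{n\ge0}\pi(K_\lb\chi)^n$ satisfies $FK_\lb=F-\pi+\pi H_\lb$. If $W,u,e$ are nonnegative, $W\le CV$ and $K_\lb W+u\le W+e$, then
\begin{equation}\label{key}F(u)\le F(e)+(\pi-\pi H_\lb)(W).\end{equation}
In particular
\begin{equation}\label{mom}F\big((1+s)^p\big)+F\big(\E[(w_{\lb_1}-w_\lb)(1+X)]\big)<\infty .\end{equation}
\end{lem}

\begin{proof}
The partial sums $F_n=\sum_{j<n}\pi(K_\lb\chi)^j$ integrate $V$. They satisfy $F_nK_\lb=F_{n+1}-\pi+\pi_n$, where $\pi_n=(F_nK_\lb)|_\Omega$ increases to $\pi H_\lb$. Hence $F_n(u)\le F_n(e)+(\pi-\pi_n)(W)$, and we let $n\to\infty$. For \eqref{mom}, take $W=V$, $u=cs^p\chi+(K_{\lb_1}-K_\lb)V$ and $e=\one_\Omega K_{\lb_1}V$.
\end{proof}

We use the Krein--Rutman theorem \cite{KR} in the following form. If a positive compact operator on $C(\Omega)$ has spectral radius $1$, then it fixes a nonzero function $h_0\ge0$, and its adjoint fixes a nonzero measure $\pi\ge0$.

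If $r(\lb)=1$, this provides a measure $\pi=\pi H_\lb$, which is absolutely continuous. If $r(\lb)<1$, the measure $\pi=\sum_n\delta_RH_\lb^n$ satisfies $\pi H_\lb\le\pi$. In both cases Lemma~\ref{exc} gives a supersolution. Therefore
\begin{equation}\label{fin}r(\lb)\le1\ \Longrightarrow\ \lb\ge\Lb,\qquad\text{and so}\qquad\lb_\infty<\infty\ \Longrightarrow\ \Lb<\infty .\end{equation}

\subsection{Proof of Theorem~\ref{thm2}}\label{s22}

\emph{Step 1: the three sufficient conditions.} Since $\Delta_\lb\le\E A$, condition (a) gives $\lb_\infty=0$.

If $g(x)\le\lb x$ for $x\ge x_0$, then $xe^{-\lb G(x)}$ is nonincreasing on $[x_0,\infty)$, and so $\Delta_\lb\le x_0$. Thus
\begin{equation}\label{limsup}\lb_\infty\le\limsup_{x\to\infty}g(x)/x,\end{equation}
and (b) also gives $\lb_\infty=0$.

Under (c), choose $\lb\in(0,\gamma)$ such that $q=\lb/\Gamma$ satisfies $1-q<k$. For large $s$ we have $w_\lb X-s\le s^q(X^{1-q}-s^{1-q})\le s^qA^{1-q}$. For bounded $s$ we have $w_\lb X\le C(1+A^{1-q})$. Since $\E A^{1-q}<\infty$, we get $\lb_\infty<\gamma$. In all three cases $\lb_\infty<\Lb$ by Lemma~\ref{super}.

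\medskip
\emph{Step 2: existence.} Fix $\lb_1\in(\lb_\infty,\Lb)$. By \eqref{fin} we have $r(\lb_1)>1$, so $r(\lb_2)=1$ for some $\lb_2\ge\Lb$. Write $K,H,E,k,w$ for the objects associated with $\lb_2$. Let $h_0$ and $\pi$ be given by the Krein--Rutman theorem, and set
\[h=Eh_0,\qquad F=\sum_{n\ge0}\pi(K\chi)^n .\]
Then $h=Kh$ is continuous and nonzero, with $0\le h\le CV$. By Lemma~\ref{exc}, $F=FK$ is integrable. So $\lb_2$ is an eigenvalue.

\medskip
\emph{Step 3: $h$ is positive on $(0,\infty)$.} The set $\mathcal Z=\{s>0:h(s)=0\}$ is closed in $(0,\infty)$. It is stable, because $h=Kh$ and $h$ is continuous. Suppose that it is not empty. Its open $\delta$-neighbourhood $\mathcal Z_\delta$ in $(0,\infty)$ is stable too. Let $\eta$ be the supremum of $h$ on $\mathcal Z_\delta\cap\Omega$. By stability and $h=Eh_0$, we have $h\le\eta V$ on $\mathcal Z_\delta$.

Let $s\in\mathcal Z_\delta\cap\Omega$ and $s'\in\mathcal Z$ with $|s-s'|<\delta$. The function $\tilde h$ vanishes almost everywhere on $\{k(s',\cdot)>0\}$, and $\tilde h\le\eta\tilde V$ almost everywhere on $\{k(s,\cdot)>0\}$. Hence
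\[h(s)\le\eta\int|k(s,x)-k(s',x)|\,\tilde V(x)\dd x\le\eta/2\]
for $\delta$ small, uniformly in $s$, by Lemma~\ref{ret}. So $\eta=0$ and $\mathcal Z_\delta=\mathcal Z$. Being open and closed, $\mathcal Z$ is all of $(0,\infty)$, a contradiction.

\medskip
\emph{Step 4: $\lb_2=\Lb$, and uniqueness.} Let $\nu$ be a supersolution for some $\lb\in[\lb_1,\lb_2]$, and let $\pi'=\nu|_\Omega$. By Lemma~\ref{super}, $\pi'\ne0$. By induction $\nu\ge\sum_n\pi'(K_\lb\chi)^n$, so $\pi'\ge\pi'H_\lb$. If $\lb<\lb_2$, then $H_\lb h_0\ge K_\lb h>h$ on $(0,R]$, which gives the contradiction $\pi'(h)>\pi'(h)$. Hence $\lb_2=\Lb$.

Now let $\nu=\nu K$. Testing $\pi'\ge\pi'H$ against $h$ gives $\pi'=\pi'H$. The difference $\nu-\sum_n\pi'(K\chi)^n$ is then nonnegative, fixed by $K$, and has no mass in $\Omega$. It vanishes by Lemma~\ref{super}. It therefore suffices to show that $\pi'$ is a multiple of $\pi$.

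Let $\sigma=\pi'-c\pi$, with $c$ chosen so that $\sigma(h)=0$, and suppose that $\sigma\ne0$. Both parts $\sigma_\pm$ are nonzero and satisfy $\sigma_\pm\le\sigma_\pm H$. Testing against $h$ shows that equality holds. Lemma~\ref{exc} then gives two fixed points $F_\pm$ of $K$ and a partition $\Omega=\Omega_+\cup\Omega_-$ with $F_\pm(\Omega_\mp)=0$. The continuous function $K\one_{\Omega_\mp}$ vanishes on $\supp F_\pm$, hence at $s_*$. Thus $K\one_\Omega(s_*)=0$. This is false, since $s_*<R$ is fixed by one of the contractions.

\medskip
\emph{Step 5: the dual eigenfunction.} With $s=x-a$, set
\begin{equation}\label{phi}\phi(a,x)=\frac1{\Psi(a)}\int_x^\infty\Phi(y-s)e^{-\Lb(G(y)-G(x))}\tilde h(y)\dd y .\end{equation}
Then $\phi>0$ and $\phi(0,s)=h(s)$. Differentiating along characteristics gives the equation in \eqref{dual}. By Fubini's theorem, $\iint N\phi=F(\E[Tw\tilde h(X)])$ for $F$ normalized as in Lemma~\ref{red}. This is finite by \eqref{mom}, because $(\Lb-\lb_1)Tw\le w_{\lb_1}-w$. We rescale $h$ to make it equal to $1$.

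\medskip
\emph{Step 6: the flux condition.} We first claim that
\[wA\le(w_{\lb_1}X-s)_++C(w_{\lb_1}-w)X .\]
This is clear if $w\le w_{\lb_1}/2$. Otherwise $T$ is bounded by a constant, so $1-w_{\lb_1}\le\lb_1T\le C(w_{\lb_1}-w)$, and we use $wA\le w_{\lb_1}X-s+s(1-w_{\lb_1})$. The claim and \eqref{mom} give $F(\E[wA])<\infty$.

Let $W(s)=(s-\rho)_+=s-\psi_\rho(s)$. The function $\tilde W$ is $1$-Lipschitz and vanishes on $[0,\rho]$. By \eqref{conc},
\begin{equation}\label{W}KW(s)\le\tilde W(s)+\E[wA;X>\rho]\le W(s)-c_0\rho\one_{\{s\ge2\rho\}}+\E[wA;X>\rho].\end{equation}
Now \eqref{key} yields $c_0\rho F([2\rho,\infty))\le F(\E[wA;X>\rho])\to0$, which is \eqref{noflux}.

Conversely, let $F'=F'K_\lb$ be nonzero and integrable, with $\lb>\Lb$. For $u=\min(h,\rho)$ we have $F'(u)=F'(K_\lb u)$ and $K_\lb u\le\min(K_\lb h,m\rho)$. Therefore
\[F'\big((h-K_\lb h)\one_{\{h\le\rho\}}\big)\le(m-1)\rho\,F'(\{h>\rho\}).\]
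Since $K_\lb h<h$, the left-hand side increases to a positive limit. Since $h\le C(1+s)$, condition \eqref{noflux} fails for $F'$.\qed

\subsection{Solutions fed from infinity}

\begin{lem}\label{tight}
Assume that $g(x)\to\infty$, and let $\bar\lb>0$ and $\beta\in(0,1)$. There are $C>0$ and $\tau_0<1$ with the following property. If a finite positive measure satisfies $\nu\ge\tau\,\nu K_\lb$ with $0<\lb\le\bar\lb$ and $\tau\ge\tau_0$, then $\nu(s^\beta)\le C\nu(1)$.
\end{lem}

\begin{proof}
Since $g\to\infty$, we have $\E w_{\bar\lb}\to1$ as $s\to\infty$. Choose $\tau_0<1<\kappa$ and $R_0$ such that $\tau_0m_\beta\E w_{\bar\lb}\ge\kappa$ for $s>R_0$. The function $u=\psi_\rho^\beta$ is nondecreasing and $\tilde u\ge m_\beta u$, so $\tau K_\lb u\ge\kappa u$ on $(R_0,\infty)$. Hence $(\kappa-1)\nu(u\one_{(R_0,\infty)})\le R_0^\beta\nu(1)$, and we let $\rho\to\infty$.
\end{proof}

\begin{prop}\label{half}
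If $g(x)\to\infty$ and $\Lb<\infty$, the set of eigenvalues is $[\Lb,\infty)$.
\end{prop}

\begin{proof}
Let $\lb\ge\Lb$. Take strictly monotone sequences $\lb_j\downarrow\lb$ and $\tau_j\uparrow1$, and supersolutions $\nu_j$ for $\lb_j$. The restriction $\sigma_j$ of $\nu_j$ to $(j,\infty)$ is nonzero by Lemma~\ref{super}. The measure
\[F_j=\sum_{n\ge0}\tau_j^n\,\sigma_jK_{\lb_j}^n\le\frac{\nu_j}{1-\tau_j}\]
is finite, and we rescale $\nu_j$ so that $F_j(1)=1$. It satisfies $F_j=\sigma_j+\tau_jF_jK_{\lb_j}$.

By Lemma~\ref{tight}, $F_j(s^{1/2})$ is bounded. Hence $\sigma_j(1)\le F_j((j,\infty))\to0$, and a subsequence of $F_j$ converges weakly to a probability measure $F$ on $[0,\infty)$. For bounded continuous $u$, the functions $K_{\lb_j}u$ converge uniformly to the continuous function $K_\lb u$. So $F=FK_\lb$. In particular $F$ has a density, and Lemma~\ref{red} applies.
\end{proof}

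\subsection{Proof of Theorem~\ref{thm1}}

If the limit of $g(x)/x$ is $0$, we apply Theorem~\ref{thm2}, and also Proposition~\ref{half} when $g\to\infty$. If the limit is positive and finite, we combine \eqref{limsup}, \eqref{fin} and Proposition~\ref{half}. From now on $g(x)/x\to\infty$, so that $G(x)=o(\log x)$ at infinity.

Assume \eqref{C}. Then
\[\Delta_\lb(s)\le\E[w_\lb A]\le\int_0^\infty\Psi(a)e^{-\lb(G(s+a)-G(s))}\dd a\le1+e^{\lb G(s)}\int_1^\infty\Psi e^{-\lb G}\le C(1+s)^{1/2}.\]
So $\lb_\infty<\infty$, and we conclude by \eqref{fin} and Proposition~\ref{half}.

Conversely, let $(\lb,N)$ solve \eqref{P}. By Lemma~\ref{tight}, $F(K_\lb s^{3/4})=F(s^{3/4})<\infty$. Hence $\E[X^{3/4}e^{-\lb G(X)}]<\infty$ for some $s$, and so $\E A^{1/2}<\infty$. Choose $x_0$ such that $g(x)\ge\max(1,4\lb)x$ for $x\ge x_0$. By \eqref{form},
\[\iint_{x>x_0}x^{1/2}N\le F(1)\int_0^\infty\Psi(a)a^{-1/2}\dd a<\infty .\]
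Thus $M(\rho)=\iint\psi_\rho(x)N$ is $O(\rho^{1/2})$. On the other hand, Lemma~\ref{bal} and \eqref{conc} give $\iint_{x<\rho}gN\le\lb M(\rho)$. Since $M'(\rho)=\iint_{x>\rho}N$, we obtain
\[M(\rho)-\rho M'(\rho)=\iint_{x<\rho}xN\le x_0+\tfrac14M(\rho).\]
If $M$ were unbounded, we would have $\rho M'\ge\frac23M$ for large $\rho$, and hence $M(\rho)\ge c\rho^{2/3}$. So $M$ is bounded, and $\iint gN<\infty$. By \eqref{form}, $\int_0^\infty\Psi(a)e^{-\lb G(s+a)}\dd a<\infty$ for some $s$. Since $G(s+a)-G(a)\to0$ as $a\to\infty$, this is \eqref{C}.\qed

\subsection{Proof of Theorem~\ref{thm3}}

\emph{Existence.} Here $w_\lb=(s/X)^\lb$. We have $\Lb\ge1$ by Lemma~\ref{super} and $\lb_\infty\le1$ by \eqref{limsup}. Suppose that $\Lb>1$. Then Section~\ref{s22} provides a nonzero measure $\pi=\pi H_\Lb$. But $u(s)=s$ satisfies $K_\Lb u<u$, so $H_\Lb u<u$ on $(0,R]$, a contradiction. Thus $\Lb=1$, and it is an eigenvalue by Proposition~\ref{half}. Formula \eqref{form} gives the stated expression of $N$, with $f(s)=sF(s)$.

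\medskip
\emph{Uniqueness.} Let $Z$ have law $z\mu(\mathrm dz)$ and be independent of $A$. The equation $F=FK_1$ says that $f$ is invariant under the random map $s\mapsto Z(s+A)$. Set
\[\xi=-\log Z,\qquad q(t)=\E\exp(-e^{-t}A),\qquad U(t)=q(t)\int_0^\infty\exp(-e^{-t}s)f(s)\dd s .\]
The function $U$ is finite because $F$ is integrable. Both $U$ and $q$ are positive and increasing, $q(\infty)=1$, and $\E e^\xi=m<\infty$. Invariance reads
\[U(t)=q(t)\,\E U(t+\xi).\]
Choose $d>0$ with $\PP(\xi\ge d)>0$. By monotonicity, $\E U(t+\xi)\ge U(t)+\PP(\xi\ge d)(U(t+d)-U(t))$, so
\begin{equation}\label{slow}U(t)\le U(t+d)\le\Big(1+\frac{1/q(t)-1}{\PP(\xi\ge d)}\Big)U(t).\end{equation}

Let $U_1,U_2$ come from two solutions, and put $U=U_1+U_2$ and $y=U_1/U$. By \eqref{slow}, $y(t+c)-y(t)\to0$ as $t\to\infty$, uniformly for $c$ in bounded sets. Fix $t_0$, and consider the increasing Markov chain $(t_n)$ started at $t_0$ whose step from $t$ has law
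\[q(t)\,\frac{U(t+c)}{U(t)}\,\PP(\xi\in\mathrm dc).\]
Then $y(t_n)$ is a bounded martingale. For $t\ge t_0$, by \eqref{slow}, the step law lies between $q(t_0)\PP(\xi\in\mathrm dc)$ and $Ce^{c/2}\PP(\xi\in\mathrm dc)$.

The lower bound shows that $t_n\to\infty$, and that the mean number of visits to an interval of length $d$ is uniformly bounded. The upper bound then shows that the overshoot of the chain above a level $\ell>t_0$ exceeds $c$ with probability at most
\[C'\sum_{i\ge0}\E[e^{\xi/2};\xi>c+id].\]
This bound does not depend on $\ell$ and tends to $0$ as $c\to\infty$. Stopping the martingale at the first passage above $\ell$, we obtain $y(t_0)=\lim_{\ell\to\infty}y(\ell)$. Since $t_0$ is arbitrary, $y$ is constant. The two solutions are therefore proportional, by injectivity of the Laplace transform, and hence equal.

\medskip
\emph{Proof of \eqref{logm}.} We have $\int_0^\infty(1-q(t))\dd t=\int_0^\infty\Psi(a)(1-e^{-a})a^{-1}\dd a$. If this is finite, then $U$ is bounded by \eqref{slow}, so $f\in L^1$. Next, Lemma~\ref{bal} reads $\rho\iint_{x>\rho}N=D(\tilde\psi_\rho-\psi_\rho)$, and $\int xD(x)\dd x=\int f$. Integrating against $\mathrm d\rho/\rho$ gives $\iint xN=\E\xi\int f$. Finally, $\iint xN=\iint f(s)\Psi(a)(a+s)^{-1}\dd a\dd s$ can be finite only if $\int_1^\infty\Psi(a)a^{-1}\dd a$ is.\qed

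\medskip
The solution need not belong to the space $L^1((1+(x-a)^2)\mathrm da\,\mathrm dx)$ used in \cite{GM}. Indeed, by invariance of $f$,
\[\iint(x-a)^2N=f\Big(\E\frac{sA}{s+A}\Big)\ge\frac12f(1)\,\E Z\int_0^\infty\Psi^2 .\]
This is infinite for $\Psi(a)=(1+a)^{-1/2}$, a case allowed in \cite{GM}. The weighted integrability stated there thus requires a stronger decay of $\Psi$.

\subsection{Two counterexamples}

In both examples $\mu=2\delta_{1/2}$.

\begin{prop}
For $\Psi(a)=(1+a)^{-1/2}$, there is a growth rate for which \eqref{C} holds and \eqref{P} has no solution.
\end{prop}

\begin{proof}
Let $u=s^{3/4}\one_{[L,M]}$. Given $L\ge1$, for $M$ large enough,
\[\E[\tilde u(X);A\le M]=2^{1/4}\E[X^{3/4};X\ge2L,\ A\le M]\ge2^{1/8}u(s)\qquad\text{for }s\in[L,M].\]
For $s\ge2L$ this follows from $X\ge s$, and for $s<2L$ from $\E A^{3/4}=\infty$.

Choose successive pairs $(L_j,M_j)$ of this kind, with $L_{j+1}=2M_j+1$. Take $g$ so large on $[L_j,2M_j]$ that $G$ increases by at most $1/j$ there. Take $g$ so small on the gaps that $G(L_j)\ge2\log L_{j+1}$ for $j\ge2$. Then $\int_1^\infty e^{-G}<\infty$, so \eqref{C} holds.

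For every $\lb>0$ we have $K_\lb u_j\ge2^{1/8}e^{-\lb/j}u_j$. A fixed point $F$ must therefore satisfy $F(u_j)=0$ for large $j$. This is impossible, since its support is stable and so contains a half-line.
\end{proof}

\begin{prop}\label{nonu}
Assume that $\E A^{1/2}<\infty$ and that $\E A^q=\infty$ for all $q>1/2$. There is a growth rate, equal to $x$ for large $x$, for which $\Lb=1/2$ and \eqref{P} has infinitely many solutions with $\lb=\Lb$.
\end{prop}

\begin{proof}
Write $K=K_{1/2}$ and $w=w_{1/2}$. For $g(x)=x$ we have $\Delta_{1/2}\le\E[wA]\le s^{1/2}\E A^{1/2}$, so Lemma~\ref{lyap} applies with $p=3/4$. Replace $g$ by $\varepsilon x$ on $(0,R+1)$. This decreases $w$, and $KV\to0$ uniformly on $(0,R]$ as $\varepsilon\to0$ by dominated convergence. For small $\varepsilon$ and $c$, we get $KV+c(1+s)^{3/4}\le V$ everywhere. So $\nu_y=\sum_n\delta_yK^n$ satisfies
\begin{equation}\label{green}\nu_y\big((1+s)^{3/4}\big)\le V(y)/c .\end{equation}
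It is a supersolution, whence $\Lb\le1/2$. By Lemma~\ref{tight}, the existence of a supersolution for $\lb$ implies $\E A^{\beta-\lb}<\infty$ for all $\beta\in(\lb,1)$. Hence $\Lb=1/2$.

Let $\omega=2\pi/\log2$, $\zeta_0(s)=s$ and $\zeta_1(s)=s^{1+i\omega}$. Then $\tilde\zeta_j=\zeta_j$. The functions $d_j=\zeta_j-K\zeta_j$ are continuous on $[0,\infty)$. They are $O(s^{1/2})$ at infinity, because $|X^{1/2+ij\omega}-s^{1/2+ij\omega}|\le CA^{1/2}$.

Inequality \eqref{W} holds for the present $K$, and it gives
\[K^n\zeta_0(y)\le\rho K^n1(y)+(y-\rho)_++\nu_y(\E[wA;X>\rho]).\]
Letting $n\to\infty$ and then $\rho\to\infty$, we find $K^n\zeta_0(y)\to0$. By telescoping, $\nu_y(d_j)=\zeta_j(y)$.

Fix $t\in[1,2)$ and let $y=2^nt\to\infty$. By \eqref{green}, a subsequence of $\nu_y/y$ converges weakly on $[0,\infty)$ to a measure $F_t=F_tK$, with $F_t(d_0)=1$ and $F_t(d_1)=t^{i\omega}$. No two of these fixed points are proportional.
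\end{proof}

\section{Long time behaviour}\label{s3}

In this section $\supp B=[b,\infty)$, as in \cite{GM}. We assume either the hypothesis of Theorem~\ref{thm2}, or that $g(x)=x$ and the conditions in \eqref{logm} hold. In the second case $\phi$ is a multiple of $x$, and \eqref{phi} holds with $h=\phi(0,\cdot)$.

Set $\theta=\inf\supp\mu$ and $b_\theta=\theta b/(1-\theta)$. Let $\GG$ be the closed subgroup of $\R$ generated by the numbers
\[G(x)-G(zx),\qquad x>b+b_\theta,\quad z\in\supp\mu\cap(0,1).\]
Either $\GG=\R$, or $\GG=\varpi\mathbb Z$ with $\varpi>0$. The solution of \eqref{evol} is defined by solving along characteristics and summing over generations \cite{MD}.

\begin{theorem}\label{thm4}
For every initial datum $n^0\in L^1(\phi\,\mathrm da\,\mathrm dx)$, there is a $\GG$-periodic, locally integrable function $v$ such that
\[\lim_{t\to\infty}\iint\big|e^{-\Lb t}n(t,a,x)-v(t-G(x))N(a,x)\big|\,\phi(a,x)\dd a\dd x=0 .\]
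If $\GG=\R$, then $v$ is the constant $\iint n^0\phi$. If $\GG=\varpi\mathbb Z$ and $n^0$ vanishes for $x-a<b_\theta$, then $v$ is the density, relative to the uniform probability on $\R/\GG$, of the image of $n^0\phi$ under $(a,x)\mapsto-G(x)$.
\end{theorem}

So all solutions converge if and only if $\GG=\R$. This holds unless $g(zx)=zg(x)$ for every $z\in\supp\mu\cap(0,1)$ and almost every $x>b+b_\theta$, an obstruction familiar from \cite{DHT}. For $g(x)=x$, all solutions converge if and only if $\mu$ is not carried by a geometric sequence $\{e^{-j\varpi}:j\ge1\}$. For equal mitosis the period is $\log2$. This confirms the two predictions made in \cite[Section 3]{GM}; see \cite{BDG} for the size-structured analogue.

We follow a tagged cell $Y_t=(a_t,x_t)$, using a Doob transform as in \cite{Madrid}. Between divisions it grows at speed $g$. If it was born with size $s$, it divides at size $x$ and is replaced by a newborn of size $zx$, where $(x,z)$ has law
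\[P_s(\mathrm dx,\mathrm dz)=h(s)^{-1}k_\Lb(s,x)h(zx)\dd x\,\mu(\mathrm dz).\]
If $Y_0=(a,x)$, the first pair has law $P_{x-a}$ conditioned on a division size larger than $x$. The probability $P_s$ has support $[s+b,\infty)\times\supp\mu$, and it depends continuously on $s>0$ in total variation. We write $S_n$ for the successive birth sizes.

\begin{lem}\label{rec}
There is a compact set $\mathcal K\subset(0,\infty)$ which $(S_n)$ visits infinitely often, almost surely, from any starting point. Moreover $F>0$ almost everywhere on $(b_\theta,\infty)$.
\end{lem}

\begin{proof}
In the setting of Theorem~\ref{thm2}, the identity $h=Eh_0$ says that the chain reaches $(0,R]$ almost surely. By Dini's theorem, $H\one_{(0,\varepsilon)}\le1/2$ on $\Omega$ for some $\varepsilon>0$. Starting from $s\le R$, the next $n$ visits to $(0,R]$ therefore all lie in $(0,\varepsilon)$ with probability at most $2^{-n}\|h_0\|_\infty/h(s)$. We take $\mathcal K=[\varepsilon,R]$.

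In the linear case $S_{n+1}=Z_{n+1}(S_n+A_{n+1})$. Two copies driven by the same variables approach each other, so $S_n$ converges in law to $f/f(1)$. A large compact interval is thus visited infinitely often with probability at least $1/2$ from every point. By L\'evy's zero--one law this probability is $1$.

The support of $F$ is stable, so it contains $(b_\theta,\infty)$. The function $D$ of Lemma~\ref{bal} is lower semicontinuous, being $e^{-\Lb G}$ times a convolution of nonnegative functions. So is the version $F(s)=\int D(s/z)z^{-1}\mu(\mathrm dz)$. Thus $\{F>0\}$ is open and dense in $(b_\theta,\infty)$. It follows that $D(x)>0$ for every $x>b+b_\theta$, and then that $F(s)>0$ for every $s>\theta(b+b_\theta)=b_\theta$.
\end{proof}

On $\mathcal K$, the expectation of $\min(T,1)$ under $P_s$ and the probability that $zx>b_\theta$ are bounded below, by continuity. Hence divisions do not accumulate in finite time, and the chain eventually enters $(b_\theta,\infty)$, which it never leaves.

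By \eqref{phi}, the probability of a finite line of descent for $Y$ is its weight in the sum over generations, multiplied by $e^{-\Lb t}\phi(Y_t)/\phi(Y_0)$. So if $Y_0$ has density $n^0\phi$, then $Y_t$ has density $e^{-\Lb t}n(t)\phi$. In particular $n^0\mapsto e^{-\Lb t}n(t)$ is a contraction of $L^1(\phi)$ which preserves $\iint n^0\phi$. For $n^0=N$, induction over generations gives $e^{-\Lb t}n(t)\le N$, and conservation gives equality. Thus $N\phi$ is a stationary law for $Y$, and it is carried by $\{x-a>b_\theta\}$.

The \emph{phase} $t-G(x_t)$ is constant between divisions and jumps by $G(x)-G(zx)$ at each division. The next lemma adapts the argument of Choquet and Deny \cite{CD} to the pair formed by the phase and the birth size.

\begin{lem}\label{liou}
Let $U$ be a bounded Borel function on $\R\times(0,\infty)$ such that
\begin{equation}\label{harm}U(\vartheta,s)=\int U(\vartheta+G(x)-G(zx),zx)\,P_s(\mathrm dx,\mathrm dz).\end{equation}
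There is a $\GG$-periodic function $v$ such that $U(\cdot,s)=v$ almost everywhere, for each $s>b_\theta$.
\end{lem}

\begin{proof}
After convolution in $\vartheta$, we may assume that $U$ is Lipschitz in $\vartheta$, uniformly in $s$. By \eqref{harm}, it is then continuous in $s$, uniformly in $\vartheta$. Fix $x>b+b_\theta$ and $z\in\supp\mu\cap(0,1)$. Let $c=G(x)-G(zx)$, and let $M$ be the supremum of $U(\vartheta+c,s)-U(\vartheta,s)$.

By optional stopping and Lemma~\ref{rec}, $M$ is approached along a sequence $(\vartheta_j,s_j)\in\R\times\mathcal K$. By Ascoli's theorem, a subsequence of $U(\vartheta_j+\cdot,\cdot)$ converges to a bounded continuous solution $U^*$ of \eqref{harm}. The function $U^*(\vartheta+c,s)-U^*(\vartheta,s)$ attains its maximum $M$ on a nonempty closed set $\mathcal M$. By \eqref{harm}, this set is invariant under the moves
\[(\vartheta,s)\mapsto(\vartheta+G(x')-G(z'x'),z'x'),\qquad x'\ge s+b,\quad z'\in\supp\mu\cap(0,1).\]

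Repeating the move with $x'=s+b$ and $z'$ close to $\theta$ brings any size below $x-b$. So $\mathcal M$ contains a point $(\vartheta_0,s_0)$ with $s_0\le x-b$. Now perform the move $(x',z')=(x+b,z)$, and follow it by such a descent. This sequence of moves is available from every size at most $x$. It adds some number $\ell$ to the phase and ends at some size $s_1\le x-b$, and neither depends on the starting size. From a size at most $x-b$, we may also precede it by the move $(x,z)$, which adds $c$ to the phase.

Hence $(\vartheta_0+n\ell+jc,s_1)\in\mathcal M$ for $n\ge1$ and $0\le j\le n$. Summing over $j<n$ gives $nM\le2\|U\|_\infty$, so $M\le0$. The same applies to $-U$, and therefore $U$ is $\GG$-periodic in $\vartheta$.

For fixed $\vartheta$, the function $U(\vartheta,\cdot)$ is now harmonic for $(S_n)$ on the invariant set $\{s>0:s\ge b_\theta\}$. By optional stopping, its maximum on this set is attained in $\mathcal K$. The set of maximizers is closed and stable, so it contains $(b_\theta,\infty)$.
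\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
First let $n^0=r^0N$ with $r^0$ bounded. Take $Y$ stationary, and let $r(t,\cdot)$ be a bounded Borel version of $e^{-\Lb t}n(t)/N$. By the Markov property,
\[r(t,Y_t)=\E[r^0(Y_0)\mid Y_{t'},\ t'\ge t].\]
This reversed martingale converges in $L^1$, and almost surely along the integers, to the conditional expectation $W$ of $r^0(Y_0)$ given the tail $\sigma$-field.

Let $U(\vartheta,s)$ be the expectation of $\limsup_{j\to\infty}r(j,Y_j)$ for the process started from a newborn of size $s$ at time $\vartheta+G(s)$. It satisfies \eqref{harm}. If $\vartheta_n$ denotes the phase after the $n$-th division, martingale convergence gives $W=\lim_nU(\vartheta_n,S_n)$.

Since $Y_0$ has a density and $G'>0$, the initial phase $\vartheta_0=-G(x_0)$ has a density conditionally on the initial birth size and on all the pairs $(x,z)$. Thus $\vartheta_n$ has a density given $S_n$, and Lemma~\ref{liou} gives $U(\vartheta_n,S_n)=v(\vartheta_n)$ almost surely. All the jumps of the phase belong to $\GG$, so $W=v(t-G(x_t))$ for every $t$. The integral in the theorem equals $\E|r(t,Y_t)-W|$, and it tends to $0$.

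The class of $\vartheta_0$ modulo $\GG$ is measurable with respect to the tail $\sigma$-field. Hence $W$ is the conditional expectation of $r^0(Y_0)$ given this class. When $\GG=\varpi\mathbb Z$, stationarity shows that the law of the class is invariant under all rotations, so it is uniform. This identifies $v$ in both cases.

By contraction and Lemma~\ref{rec}, the result extends to all data carried by $\{x-a>b_\theta\}$. For a general datum, the $L^1(\phi)$ norm of the part of $e^{-\Lb t_0}n(t_0)$ outside this set tends to $0$ as $t_0\to\infty$. Discard this part and restart at time $t_0$. The resulting profiles form a Cauchy family in $L^1(\R/\GG)$, and their limit is the required $v$. When $\GG=\R$, its value is given by the conservation of $e^{-\Lb t}\iint n(t)\phi$.
\end{proof}

\section{Discussion and perspectives}\label{s4}

Condition \eqref{C} decides the existence of a steady distribution whenever $g(x)/x$ has a limit, and a finite mean increment is enough for every growth rate. Three questions are not answered here. We have no explicit criterion when $g(x)/x$ oscillates and the mean increment is infinite. When $\Lb\le\lb_\infty$, the least eigenvalue may have one steady distribution (Theorem~\ref{thm3}) or infinitely many (Proposition~\ref{nonu}), and we do not classify these cases. Finally, Theorem~\ref{thm4} gives no rate of convergence. It would be interesting to know for which coefficients the exponential rate of \cite{Madrid} persists.

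\begin{thebibliography}{99}\small

\bibitem{ABI} G.~Alsmeyer, D.~Buraczewski and A.~Iksanov. Null recurrence and transience of random difference equations in the contractive case. \emph{J. Appl. Probab.} 54, 2017. arXiv:1612.02148.

\bibitem{BDG} E.~Bernard, M.~Doumic and P.~Gabriel. Cyclic asymptotic behaviour of a population reproducing by fission into two equal parts. \emph{Kinet. Relat. Models} 12, 2019. arXiv:1609.03846.

\bibitem{Bertoin} J.~Bertoin. On a Feynman--Kac approach to growth-fragmentation semigroups and their asymptotic behaviors. \emph{J. Funct. Anal.} 277, 2019. arXiv:1804.04905.

\bibitem{BW} J.~Bertoin and A.~R. Watson. A probabilistic approach to spectral analysis of growth-fragmentation equations. \emph{J. Funct. Anal.} 274:2163--2204, 2018.

\bibitem{CD} G.~Choquet and J.~Deny. Sur l'\'equation de convolution $\mu=\mu*\sigma$. \emph{C. R. Acad. Sci. Paris} 250:799--801, 1960.

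\bibitem{DHT} O.~Diekmann, H.~J.~A.~M. Heijmans and H.~R. Thieme. On the stability of the cell size distribution. \emph{J. Math. Biol.} 19:227--248, 1984.

\bibitem{Doumic} M.~Doumic. Analysis of a population model structured by the cells molecular content. \emph{Math. Model. Nat. Phenom.} 2(3):121--152, 2007.

\bibitem{GM} P.~Gabriel and H.~Martin. Steady distribution of the incremental model for bacteria proliferation. \emph{Netw. Heterog. Media} 14, 2019. arXiv:1803.04950.

\bibitem{GoldieMaller} C.~M. Goldie and R.~A. Maller. Stability of perpetuities. \emph{Ann. Probab.} 28:1195--1218, 2000.

\bibitem{HWG} A.~J. Hall, G.~C. Wake and P.~W. Gandar. Steady size distributions for cells in one-dimensional plant tissues. \emph{J. Math. Biol.} 30:101--123, 1991.

\bibitem{Harris} T.~E. Harris. Transient Markov chains with stationary measures. \emph{Proc. Amer. Math. Soc.} 8:937--942, 1957.

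\bibitem{KR} M.~G. Krein and M.~A. Rutman. Linear operators leaving invariant a cone in a Banach space. \emph{Uspekhi Mat. Nauk} 3(1):3--95, 1948.

\bibitem{Madrid} I.~Madrid. Exponential ergodicity of a degenerate age-size piecewise deterministic process. \emph{Acta Appl. Math.}, 2023. arXiv:2212.03163.

\bibitem{MD} J.~A.~J. Metz and O.~Diekmann, editors. \emph{The dynamics of physiologically structured populations}. Lecture Notes in Biomathematics 68, Springer, 1986.

\bibitem{Newburgh} J.~D. Newburgh. The variation of spectra. \emph{Duke Math. J.} 18:165--176, 1951.

\bibitem{PW} M.~Peign\'e and W.~Woess. Stochastic dynamical systems with weak contractivity properties (with a chapter featuring results of Martin Benda). arXiv:1005.2265.

\bibitem{PR} K.~Pich\'or and R.~Rudnicki. Cell cycle length and long-time behaviour of an age-size model. \emph{Math. Methods Appl. Sci.} 45, 2022. arXiv:2104.01442.

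\bibitem{TA} S.~Taheri-Araghi et al. Cell-size control and homeostasis in bacteria. \emph{Current Biology} 25:385--391, 2015.

\bibitem{Vervaat} W.~Vervaat. On a stochastic difference equation and a representation of non-negative infinitely divisible random variables. \emph{Adv. Appl. Probab.} 11:750--783, 1979.

\bibitem{Webb} G.~F. Webb. Dynamics of populations structured by internal variables. \emph{Math. Z.} 189:319--335, 1985.

\end{thebibliography}
\end{document}
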